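\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\nt{\{0,1\}^n_3}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\bf Hypergraphic Degree Sequences Straight from Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Write $\{0,1\}^n_k$ for the set of $0/1$ vectors of length $n$ with exactly $k$ ones. Its
subsets $H$ are the {\em $k$-hypergraphs} on $n$ vertices, and $\sum H:=\sum_{x\in H}x$ is
the {\em degree sequence} of $H$. Degree sequences of graphs can be recognized in polynomial
time by the criterion of Erd\H{o}s and Gallai \cite[1960]{EG}. Colbourn, Kocay, and Stinson
\cite[1986]{CKS} asked about $k=3$, and Deza, Levin, Meesum, and Onn \cite[2018]{DLMO} showed
that this case is NP-complete; see also their note \cite[2019]{Note}.

Their argument starts from $3$-partition, which is already a question about triples of numbers
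with a prescribed sum. Most of the work lies in the hardness of that problem, which Garey and
Johnson \cite[Sections 3.1 and 4.2]{GJ} obtain through the chain
$$\text{SAT}\ \to\ \text{3SAT}\ \to\ \text{$3$-dimensional matching}\ \to\
\text{$4$-partition}\ \to\ \text{$3$-partition}.$$
The proof below replaces these four reductions, together with the two in \cite{Note}, by about
one page. It is longer than the text of \cite{Note} taken alone, but it assumes only Cook's
theorem \cite{Cook} that satisfiability of formulas in conjunctive normal form (SAT) is
NP-complete. The saving comes from balancing signs instead of covering elements. One gadget
then suffices, no leftover elements have to be absorbed, and the zero-sum triples are just the
triangles of a digraph, so no case analysis is needed to identify them.

Forcing all triples of nonzero weight, as in our last step, is the idea of \cite{DLMO}, where
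it is partly credited to Liu \cite{Liu}; a similar device appears in \cite{BDG}. We prove it in
a signed form. Our gadget is a variant of the truth-setting ring used for $3$-dimensional
matching in \cite{GJ}. Encoding satisfiability in the edges and triangles of a graph goes back
to Holyer \cite{Hol}, and slack variables and digit encodings are standard. The signings in
problem (2) below are the {\em null labellings} of \cite{FKPT}, where deciding their existence
for general $3$-hypergraphs is shown to be NP-complete. We do not use that result.

\vskip.2cm
\noindent{\bf Theorem:}
Recognizing the degree sequences of $3$-hypergraphs is NP-complete.

\vskip.2cm
\noindent{\em Proof.}
A realizing hypergraph has at most $\binom n3$ edges and serves as a certificate, which gives
membership in NP.

A {\em signing} of a finite set $T$ is a map $s:T\to\{-1,1\}$. It {\em balances} $B\subseteq T$
if $s(B):=\sum_{t\in B}s(t)$ is zero. A {\em triangle} of a digraph with $n$ arcs is a directed
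$3$-cycle, identified with the indicator $x\in\nt$ of its arcs. We pass from SAT through the
following problems in turn.

\vskip.2cm
\noindent
(1) Given $m\geq2$ partitions $P_1,\dots,P_m$ of $T$, does some signing of $T$ balance all
their blocks?

\noindent
(2) Given a loopless digraph, does some signing $s$ of its triangles satisfy $\sum s(x)x=0$?

\noindent
(3) Given $d\in\Z_+^n$, does some $H\subseteq\nt$ satisfy $\sum H=d$?

\vskip.2cm
{\em From SAT to (1).}
We may assume that the formula has a clause and that no clause is empty. Enlarge each clause,
with $r$ literals say, by $r-1$ new variables of its own and by one new variable $f$ common to
all clauses. Let $T$ consist of all variables and their negations. Take the partitions
$\{S,T\setminus S\}$, where $S$ is a pair $\{u,\neg u\}$ or an enlarged clause.

The signings that balance all pairs are the truth assignments, with $1$ read as true. They
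balance $T$, so they balance $T\setminus S$ whenever they balance $S$. Since $s$ and $-s$
balance the same sets, we may require $f$ to be false. An enlarged clause needs exactly $r$
true literals, and its own new variables can supply any number from $0$ to $r-1$. Hence it can
be balanced exactly when at least one original literal is true. Thus (1) is solvable if and
only if the formula is satisfiable.

\vskip.2cm
{\em From (1) to (2).}
Take a node for each index $i$ modulo $m$, a node for each $t\in T$, and a separate node for
each block of each partition. Whenever $t\in B\in P_i$, include the arcs of the two triangles
$$x_{t,i}:\ \ i\to t\to B\to i\,,\qquad\qquad y_{t,i}:\ \ i+1\to t\to B\to i+1\,,$$
keeping a single copy of each arc. Arcs lead only from indices to elements, from elements to
blocks, and from blocks to indices. So every triangle has the form $j\to t\to B\to j$ with
$t\in B\in P_i$ and $j\in\{i,i+1\}$, and is one of those displayed.

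The equation in (2) says that the signs of the triangles through each arc cancel. The arc
$t\to B$ lies in just $x_{t,i}$ and $y_{t,i}$, and the arc $i+1\to t$ lies in just $y_{t,i}$
and $x_{t,i+1}$. So the signs cancel on all arcs at $t$ exactly when
$x_{t,1},\dots,x_{t,m}$ have a common sign $\sigma(t)$ and $y_{t,1},\dots,y_{t,m}$ have the
sign $-\sigma(t)$. On the remaining arcs $B\to i$ and $B\to i+1$ the signs then sum to
$\sigma(B)$ and $-\sigma(B)$. Thus the solutions of (2) correspond to the solutions $\sigma$
of (1).

\vskip.2cm
{\em From (2) to (3).}
Number the nodes $1,2,\dots$ and define $w\in\Z^n$ by giving the arc $p\to q$ the weight
$4^q-4^p$. Adding three powers of $4$ produces no carry in base $4$. So three arcs have total
weight zero exactly when their heads and their tails form the same multiset, which, as there
are no loops, means that they form a triangle. With sums taken over all $x\in\nt$, put
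$$d\ :=\ \tfrac12\sum\bigl(1+\sign(wx)\bigr)\,x\,,\qquad\text{where }\sign(0):=0.$$
Encode $H\subseteq\nt$ by the signing $s$ of $\nt$ that is positive precisely on $H$. Then
$\sum H=\frac12\sum(1+s(x))x$, so the equation $\sum H=d$ becomes
$$\sum s(x)\,x\ =\ \sum\sign(wx)\,x\,.\eqno(*)$$
Multiplying by $w$ gives $\sum s(x)\,wx=\sum|wx|$, which forces $s(x)=\sign(wx)$ whenever
$wx\neq0$. With these signs fixed, only the triangles fail to cancel in $(*)$, and $(*)$ is the
equation in (2). Thus (2) is solvable if and only if $d$ is a degree sequence. (If $d$ is not
integral, then neither holds, and we output the NO instance $(1,0,0)$ instead.)

\vskip.2cm
All three constructions take polynomial time, since the weights have linearly many bits and
$d$ is a sum of $\binom n3$ terms.\hfill$\square$

\end{document}
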